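\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Cocompact actions and analytic Hilbert quotients]
{Cocompact actions and the algebraicity of analytic Hilbert quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
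We give a short proof of Greb's theorem that a projective analytic Hilbert
quotient of an analytically Zariski-open subset of a normal algebraic
$G$-variety is a good quotient. The proof rests on one observation: an
analytic set swept out by a compact set under an algebraic group action is
algebraic. It uses neither generic quotients nor slices, and it applies
without change to arbitrary open subsets, non-normal varieties, and complete
quotient varieties.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Quotients by a complex reductive group $G=K^\C$ can be formed algebraically,
by Geometric Invariant Theory \cite{MFK}, or analytically, by means of a
momentum map $\mu\colon X\to\Lie(K)^*$. The analytic construction
\cite{HL,HHL} produces an open set $X(\mu)$ of semistable points and an
analytic Hilbert quotient $X(\mu)\to X(\mu)\hq G$. It depends on a K\"ahler
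form which need not be integral, so its outcome is not visibly algebraic even
if $X$ is. Heinzner and Migliorini \cite{HM} showed that on projective
manifolds it nevertheless yields GIT-quotients. For singular and non-complete
varieties, Greb obtained the following result \cite[Thm.~1.1]{Greb}.

\begin{thm}[Momentum map quotients]\label{thm:hamiltonian}
Consider a $G$-irreducible algebraic Hamiltonian $G$-variety $X$ with
$1$-rational singularities for which $\mu^{-1}(0)$ is compact and non-empty.
Then $X(\mu)$ is Zariski-open, the map $X(\mu)\to X(\mu)\hq G$ is a good
quotient onto a projective variety, and $X(\mu)$ is the semistable set of a
$G$-linearised Weil divisor.
\end{thm}

Projectivity of the quotient comes from the earlier paper \cite{GrebProj}.
The link with Geometric Invariant Theory is provided by the main theorem of
\cite{Greb}. The purpose of this note is to give a simple proof of that
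theorem, in the following form.

\begin{thm}[Main Theorem]\label{thm:main}
Let a complex reductive group $G$ act algebraically on a variety $X$, and let
$U\subset X$ be $G$-stable and open in the classical topology. Suppose that
$U$ has an analytic Hilbert quotient $\pi\colon U\to Q$, where $Q$ is a
complete variety. Then
\begin{enumerate}
\item $U$ is Zariski-open in $X$,
\item $\pi$ is a good quotient.
\end{enumerate}
\end{thm}

Theorem~1.2 of \cite{Greb} is the case in which $X$ is normal and
$G$-irreducible, $X\setminus U$ is analytic, and $Q$ is projective. We have
dropped these hypotheses because our argument has no use for them.

The proof in \cite{Greb} has three stages. Zariski-openness is obtained by
descending meromorphic functions and comparing $Q$ with a Rosenlicht quotient,
with the help of Sumihiro's theorem. Regularity of $\pi$ is obtained from a
family of cycles over the principal Luna stratum. Affineness is obtained from
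an algebraic coherence theorem, an \'etale slice theorem, and the equivariant
embedding theorem of \cite{GrebProj}. In \cite{GrebAnalytic}, Greb replaced
the third stage by a more direct argument based on \'etale base change, and
kept the first two. That paper also covers compact quotients of normal
varieties that are only algebraic spaces, a case we do not pursue.

Here all three conclusions are drawn from one principle. Call a subset $A$ of
a $G$-variety \emph{cocompact} if $A=G\cdot C$ for some compact set $C$. In
Section~\ref{sect:chow} we prove:

\begin{thm*}[Cocompact Chow Theorem]
A cocompact locally closed analytic subset of a $G$-variety is constructible.
\end{thm*}

The reason is that, once the graph of the action is compactified, the closure
of such a set becomes the image of a semi-proper map.

Section~\ref{sect:cocompact} checks that $U$ is cocompact. Applied to $U$ and
to graphs, the theorem then shows that $U$ is Zariski-open and that
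\emph{every} equivariant holomorphic map from $U$ to a $G$-variety is regular.
The quotient map is one such map. In Section~\ref{sect:proof} a second one
provides enough regular functions to turn the Stein property of $\pi$ into
affineness.

Apart from textbook material, the proof quotes two results: Kuhlmann's theorem
on semi-proper maps, which does not involve group actions, and Roberts' local
analytic coherence theorem, a version of which is also an input in
\cite{Greb}. No result of \cite{GrebProj,Greb,GrebAnalytic} enters the proof
of Theorem~\ref{thm:main}.

Several ideas are borrowed. The closest predecessor of the Cocompact Chow
Theorem known to us is the equivariant Chow theorem of \cite{GrebProj}, which
presupposes a good quotient. Compactifying the graph of an action is a device
of Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}, and the induction in
Section~\ref{sect:chow} follows the pattern of \cite[Sect.~6]{Greb}.
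Separating points by covariants goes back to Snow \cite{Snow}, and globalising
covariants by coherence and GAGA on $Q$ is taken from \cite{GrebProj,Greb}.

\part{Tools}

\section{Notation and preliminaries}

\subsection{Varieties and complex spaces}
A \emph{variety} is a reduced separated scheme of finite type over $\C$,
possibly reducible. Complex spaces are reduced and second countable. We write
$\cO$ for regular and $\cH$ for holomorphic functions, and $\cF^h$ for the
analytification of a sheaf $\cF$. Topological terms refer to the classical
topology unless they carry the prefix ``Zariski''; \emph{constructible} has
its algebraic meaning. We use the following comparison results, see
\cite{GAGA} and \cite[Exp.~XII]{SGA1}.
\begin{enumerate}
\item[(G1)] The closure of a constructible set is Zariski-closed.
\item[(G2)] A holomorphic map of varieties with constructible graph is
regular. (The graph is Zariski-closed by (G1), and \cite[Prop.~8]{GAGA}
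applies.)
\item[(G3)] On a complete variety, every closed analytic subset and every
coherent analytic sheaf is algebraic.
\end{enumerate}

\subsection{Quotients and covariants}
Let $G$ be a complex reductive group with maximal compact subgroup $K$. A
surjective invariant holomorphic map $\pi\colon U\to Q$ is an \emph{analytic
Hilbert quotient} if $(\pi_*\cH_U)^G=\cH_Q$ and every point of $Q$ has an open
Stein neighbourhood $\Omega$ with $\pi^{-1}(\Omega)$ Stein. Every Stein open
subset of $\Omega$ then has the same property. A \emph{good quotient} is a
surjective invariant affine morphism with $(\pi_*\cO_U)^G=\cO_Q$.

All $G$-modules are finite-dimensional and rational. A \emph{covariant} is an
equivariant map to a $G$-module $V$. If $N$ is a $G$-stable open subset of a
$G$-variety and $h\colon N\to V$ is holomorphic, we average with respect to
normalised Haar measure:
\[
(Rh)(x):=\int_K k^{-1}\cdot h(k\cdot x)\,dk .
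\]
Then $Rh$ is a holomorphic covariant. Indeed, the holomorphic map
$g\mapsto g^{-1}\cdot(Rh)(g\cdot x)$ is constant on $K$, hence on $G=K^\C$.

\section{Technical tools}

\subsection{Semi-proper maps}
A holomorphic map $\beta\colon M\to Y$ of complex spaces is \emph{semi-proper}
if, for each compact $L\subset Y$, the set $L\cap\beta(M)$ is the image of a
compact subset of $M$. This holds in particular if $\beta(M)$ itself is the
image of a compact set.

\begin{thm}[Kuhlmann \cite{Kuhlmann}]\label{thm:kuhlmann}
The image of a semi-proper holomorphic map is a closed analytic subset.
\end{thm}

Proofs can also be found in \cite[Ch.~5]{Whitney} and \cite[Sect.~I.2]{BM}.

\subsection{Sheaves of holomorphic covariants}
Given an analytic Hilbert quotient $\pi\colon U\to Q$ and a $G$-module $V$,
let $\cC_V$ be the sheaf on $Q$ whose sections over $\Omega$ are the
holomorphic covariants $\pi^{-1}(\Omega)\to V$.

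\begin{thm}[Roberts \cite{Roberts}, see also \cite{HH}]\label{thm:roberts}
The $\cH_Q$-module $\cC_V$ is coherent.
\end{thm}

This is a statement about Stein $G$-spaces. It is local on $Q$ and refers to
no algebraic structure on $U$ or $Q$.

\subsection{Stein spaces}
By Cartan's Theorem~B, finitely many holomorphic functions without common zero
on a Stein space generate the unit ideal. We record a standard consequence.

\begin{lemma}\label{lem:stein}
In a Stein space $N$, let $B$ be a compact $\cH(N)$-convex set and $Z$ a closed
analytic set disjoint from $B$. For each $\varepsilon>0$ there is an
$f\in\cH(N)$ with $f|_Z=1$ and $\sup_B|f|<\varepsilon$.
\end{lemma}

\begin{proof}
Theorem~A gives $u_1,\dots,u_m\in\cH(N)$ that vanish on $Z$ and have no common
zero on $B$. On a small Stein neighbourhood of $B$ write $\sum a_iu_i=1$. By
the Oka--Weil theorem, the $a_i$ can be approximated uniformly on $B$ by
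functions $b_i\in\cH(N)$. Take $f=1-\sum b_iu_i$.
\end{proof}

\part{Proof of the main result}

\section{Cocompact analytic sets are algebraic}\label{sect:chow}

In this section $G$ may be any linear algebraic group.

\begin{thm}[Cocompact Chow Theorem]\label{thm:chow}
Let $A$ be a locally closed analytic subset of a $G$-variety $X$. If
$A=G\cdot C$ for a compact set $C$, then $A$ is constructible.
\end{thm}

\begin{proof}
After replacing $C$ by a finite union of translates, we may replace $G$ by its
identity component. We use induction on $\dim A$, starting from the empty set.
Each irreducible component $A_i$ of $A$ is $G$-stable, so
$A_i=G\cdot(A_i\cap C)$. The components form a locally finite family in $A$
and all meet $C$, so there are finitely many. We may therefore assume that $A$
is irreducible. We replace $X$ by the Zariski closure of $A$, which is an
irreducible $G$-variety.

Embed $G$ and $X$ as dense Zariski-open subsets in complete varieties
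$\widehat G$ and $\widehat X$ \cite{Nagata}. The action is not required to
extend. Put
\[
\Gamma^\circ:=\{(g,x,g\cdot x)\mid g\in G,\ x\in X\},\qquad
\Gamma:=\overline{\Gamma^\circ}\subset\widehat G\times X\times\widehat X .
\]
Then $\Gamma$ is an irreducible variety of dimension $\dim G+\dim X$. Since
$\Gamma^\circ$ is Zariski-closed in $G\times X\times\widehat X$, the boundary
$\partial\Gamma:=\Gamma\setminus\Gamma^\circ$ is Zariski-closed in $\Gamma$
and of smaller dimension. Let $\alpha\colon\Gamma\to X$ and
$\beta\colon\Gamma\to\widehat X$ be the second and third projections. The map
$\alpha$ is proper.

\emph{Step 1: $A$ is open in $X$.}
Let $M$ be the closure of $\alpha^{-1}(A)\cap\Gamma^\circ$ in the complex
space $\alpha^{-1}(A)$. It is itself a complex space, being the union of those
irreducible components of $\alpha^{-1}(A)$ that do not lie in
$\partial\Gamma$. The set $M_C:=M\cap\alpha^{-1}(C)$ is compact, and
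\[
A=G\cdot C\subset\beta(M_C)\subset\beta(M)\subset\overline A ,
\]
where the closure is taken in $\widehat X$. As $\beta(M_C)$ is closed, we get
$\beta(M_C)=\beta(M)=\overline A$. Thus $\beta|_M$ is semi-proper. By
Theorem~\ref{thm:kuhlmann} and (G3), the set $\overline A$ is Zariski-closed.
Since $A$ is Zariski-dense,
\begin{equation}\label{eq:onto}
\beta(M)=\overline A=\widehat X .
\end{equation}
A locally closed set is open in its closure, so $A$ is open.

\emph{Step 2: $A$ contains a non-empty Zariski-open set.}
As $\dim\partial\Gamma<\dim G+\dim X$, there is a non-empty Zariski-open
$X'\subset X$ over which the fibres of $\beta|_{\partial\Gamma}$ are empty or
of dimension less than $\dim G$. Let $y\in X'$. Every irreducible component of
$\beta^{-1}(y)$ has dimension at least $\dim\Gamma-\dim X=\dim G$. Hence
$\beta^{-1}(y)\cap\Gamma^\circ$ is dense in $\beta^{-1}(y)$. By
\eqref{eq:onto}, the fibre $\beta^{-1}(y)$ meets $\alpha^{-1}(A)$, which is
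open by Step~1. So the fibre contains a point $(g,a,g\cdot a)$ with $g\in G$
and $a\in A$, and $y=g\cdot a$ lies in $A$.

It follows that $A$ contains the $G$-stable Zariski-open set $G\cdot X'$. The
remainder $A':=A\setminus G\cdot X'$ is a proper closed analytic subset of the
irreducible space $A$, and $A'=G\cdot(A'\cap C)$. By induction $A'$ is
constructible, and hence so is $A$.
\end{proof}

\begin{cor}\label{cor:maps}
A cocompact open subset $U$ of a $G$-variety $X$ is Zariski-open, and every
equivariant holomorphic map $\varphi$ from $U$ to a $G$-variety $Y$ is
regular.
\end{cor}

\begin{proof}
The set $X\setminus U$ is closed and constructible, hence Zariski-closed by
(G1). Write $U=G\cdot C$ with $C$ compact. The graph of $\varphi$ is a locally
closed analytic subset of $X\times Y$, and it equals
$G\cdot\{(x,\varphi(x))\mid x\in C\}$. So it is constructible, and (G2)
applies.
\end{proof}

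\begin{ex}
For the trivial group, Theorem~\ref{thm:chow} is Chow's theorem. For $\C^*$
acting on $\C^n$ by scalars, it says that closed analytic cones are algebraic.
\end{ex}

\section{The set \texorpdfstring{$U$}{U} is cocompact}\label{sect:cocompact}

For the rest of this part, $G$, $X$ and $\pi\colon U\to Q$ are as in
Theorem~\ref{thm:main}. The next fact is familiar from Kempf--Ness theory,
cf.\ \cite{Heinzner}. We derive it directly from the definition of the
quotient.

\begin{lemma}\label{lem:cocompact}
There is a compact set $C\subset U$ with $U=G\cdot C$.
\end{lemma}

\begin{proof}
The compact space $Q$ is a finite union of compact sets $D$, each contained in
an open set $\Omega$ for which $N:=\pi^{-1}(\Omega)$ is Stein. It suffices to
find a compact subset of $N$ that meets every orbit in $\pi^{-1}(D)$.

The map $\pi^*\colon\cH(\Omega)\to\cH(N)^G$ is a continuous linear bijection
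of Fr\'echet spaces, so its inverse is continuous. Hence there are a compact
set $B\subset N$ and $c>0$ with
\begin{equation}\label{eq:estimate}
\sup_{\pi^{-1}(D)}|f|\le c\,\sup_B|f|\qquad\text{for all }f\in\cH(N)^G .
\end{equation}
Replacing $B$ by the holomorphically convex hull of $K\cdot B$ in $N$, we may
assume that $B$ is $K$-stable and $\cH(N)$-convex.

Let $x\in\pi^{-1}(D)$. The set $Z:=\overline{G\cdot x}\cap N$ is analytic in
$N$ by (G1). If it were disjoint from $B$, Lemma~\ref{lem:stein} would give
$f\in\cH(N)$ with $f|_Z=1$ and $\sup_B|f|<1/c$. The invariant function $Rf$
would then satisfy $(Rf)(x)=1$ and $\sup_B|Rf|<1/c$, contrary to
\eqref{eq:estimate}. So $\overline{G\cdot x}$ meets $B$. Consequently, any
compact neighbourhood of $B$ in $N$ meets all orbits in $\pi^{-1}(D)$.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

By Lemma~\ref{lem:cocompact}, Corollary~\ref{cor:maps} applies to $U$. Thus
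$U$ is Zariski-open and, with $G$ acting trivially on $Q$, the map $\pi$ is
regular. Fix an affine Zariski-open set $Q_0\subset Q$ and put
$W:=\pi^{-1}(Q_0)$. We have to show that $\cO(W)^G=\pi^*\cO(Q_0)$ and that $W$
is affine.

\subsection{Interpolation by regular covariants}

\begin{prop}\label{prop:interpolation}
Let $\Omega$ be an open neighbourhood of a point $q\in Q_0$, and let
$h\colon\pi^{-1}(\Omega)\to V$ be a holomorphic covariant. Then some regular
covariant $s\colon W\to V$ agrees with $h$ on $\pi^{-1}(q)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:roberts} and (G3), we have $\cC_V=\cF^h$ for a coherent
algebraic sheaf $\cF$ on $Q$. The two sheaves have the same fibre
$\cF(p)=\cF_p/\mathfrak m_p\cF_p$ at each $p\in Q$. Consider the variety
\[
E:=\bigl(\Spec_Q\Sym(\cF\otimes_\C V^*)\bigr)_{\mathrm{red}}
 =\{(p,\lambda)\mid p\in Q,\ \lambda\colon\cF(p)\to V\text{ linear}\},
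\]
on which $G$ acts algebraically through $V$. Evaluating covariants at a point
$x\in U$ gives a linear map $\cF(\pi(x))\to V$. This defines an equivariant
map $\ev\colon U\to E$.

Choose generators $s_1,\dots,s_r$ of $\cF$ over $Q_0$. They embed $E|_{Q_0}$
as a closed subvariety of $Q_0\times V^r$. As sections of $\cC_V$ they are
holomorphic covariants $W\to V$, and in this embedding
\[
\ev|_W=(\pi,s_1,\dots,s_r).
\]
The same description holds over every affine Zariski-open subset of $Q$, so
$\ev$ is holomorphic on $U$. By Corollary~\ref{cor:maps} it is regular. Hence
the maps $s_i\colon W\to V$ are regular.

The $s_i$ generate the stalk of $\cC_V$ at $q$. So
$h=\sum(a_i\circ\pi)\,s_i$ near $\pi^{-1}(q)$, with $a_i\in\cH_{Q,q}$, and we
may take $s=\sum a_i(q)\,s_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to establish the two properties of $W$ stated above.

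\emph{Step 1: $\cO(W)^G=\pi^*\cO(Q_0)$.}
One inclusion holds because $\pi$ is regular and invariant. Conversely, each
$a\in\cO(W)^G$ has the form $b\circ\pi$ with $b\in\cH(Q_0)$. The graph of $b$
is the image of the morphism $(\pi,a)\colon W\to Q_0\times\C$. It is
constructible by Chevalley's theorem, so $b$ is regular by (G2).

\emph{Step 2: $W$ is quasi-affine.}
We claim that $\cO(W)$ separates any two points $x\ne y$ of $W$. If
$\pi(x)\neq\pi(y)$, a function from $Q_0$ does this. Otherwise $x$ and $y$ lie
in one fibre, contained in a Stein open set $N=\pi^{-1}(\Omega)$. Choose
$u\in\cH(N)$ with $u(x)\ne u(y)$. The continuous function
$k\mapsto u(k\cdot x)-u(k\cdot y)$ on $K$ is not zero. By the Peter--Weyl
theorem, and because representations of $K$ extend to $G$, there are a
$G$-module $V$ and a vector $v\in V$ with
\[
\int_K\bigl(u(k\cdot x)-u(k\cdot y)\bigr)\,k^{-1}\cdot v\;dk\ne0 .
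\]
This says that the holomorphic covariant $R(uv)$ separates $x$ and $y$. By
Proposition~\ref{prop:interpolation}, so does a regular covariant on $W$,
which proves the claim.

Since $W\times W$ is Noetherian, finitely many regular functions already
separate points. They define an injective morphism $W\to\C^n$. By Zariski's
Main Theorem \cite[8.12.6]{EGA}, this morphism is an open immersion followed
by a finite map. So $W$ is quasi-affine.

\emph{Step 3: $W$ is affine.}
Let $I\subset\cO(W)$ be the ideal generated by all $f$ for which
$W_f:=\{f\ne0\}$ is affine. A scheme is affine if functions with this property
generate the unit ideal \cite[Ex.~II.2.17(b)]{Hartshorne}. So we must show
that $1\in I$.

The ideal $I$ is $G$-stable, and by Step~2 it contains finitely many functions
without common zero. Their $G$-translates span a finite-dimensional
$G$-module $V\subset I$, see \cite[Ch.~1, \S1]{MFK}. Let $f_1,\dots,f_m$ be a
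basis of $V$. For $f\in V$ and $x\in W$ write $\langle f,x\rangle:=f(x)$, so
that $\langle g\cdot f,g\cdot x\rangle=\langle f,x\rangle$.

Let $q\in Q_0$, and choose an open neighbourhood $\Omega\subset Q_0$ of $q$
such that $N=\pi^{-1}(\Omega)$ is Stein. There are $h_i\in\cH(N)$ with
$\sum h_if_i=1$ on $N$. In other words, the holomorphic map $h\colon N\to V$
with coordinates $h_i$ satisfies $\langle h(x),x\rangle=1$. Averaging
preserves this identity:
\[
\langle(Rh)(x),x\rangle=\int_K\langle h(k\cdot x),k\cdot x\rangle\,dk=1 .
\]
By Proposition~\ref{prop:interpolation}, some regular covariant
$s\colon W\to V$ agrees with $Rh$ on $\pi^{-1}(q)$. The function
$x\mapsto\langle s(x),x\rangle$ is an $\cO(W)$-linear combination of the
$f_i$, so it lies in $I$. It is invariant and equals $1$ on $\pi^{-1}(q)$. By
Step~1 it has the form $\pi^*b$, where $b\in\cO(Q_0)$ and $b(q)=1$.

Hence the ideal $\{b\in\cO(Q_0)\mid\pi^*b\in I\}$ has no zero on the affine
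variety $Q_0$. By the Nullstellensatz it contains $1$. So $1\in I$, and
Theorem~\ref{thm:main} is proved. \qed

\part{Applications}

\section{Momentum map quotients}

We close by deducing Theorem~\ref{thm:hamiltonian}, along the lines of
\cite[Sects.~10 and 11]{Greb}. Its hypotheses have the following meaning. A
$G$-variety $X$ is \emph{Hamiltonian} if it is equipped with a $K$-invariant
K\"ahler structure and an equivariant momentum map $\mu$. The set $X(\mu)$
consists of the points whose orbit closure meets $\mu^{-1}(0)$. The variety is
\emph{$G$-irreducible} if $G$ permutes its irreducible components
transitively. It has \emph{$1$-rational singularities} if it is normal and
$R^1f_*\cO_{\widetilde X}=0$ for every resolution
$f\colon\widetilde X\to X$.

\begin{proof}[Proof of Theorem~\ref{thm:hamiltonian}]
The set $X(\mu)$ is open and has an analytic Hilbert quotient $Q$
\cite{HL,HHL}. Under the given hypotheses $Q$ is a projective variety by
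\cite[Thm.~1]{GrebProj}. Theorem~\ref{thm:main} shows that $X(\mu)$ is
Zariski-open and that $X(\mu)\to Q$ is a good quotient. Since that theorem
applies to all open sets, the separate openness result
\cite[Thm.~2]{GrebProj} is not needed.

By a theorem of Hausen \cite[Thm.~3.3]{Hausen}, a Zariski-open subset of a
normal $G$-variety with a quasi-projective good quotient is a saturated subset
of the semistable set $X(D,G)$ of some $G$-linearised Weil divisor $D$, and
$X(D,G)$ has a quasi-projective good quotient. Thus $Q$ is a non-empty
Zariski-open subset of $X(D,G)\hq G$. The latter variety is irreducible
because $X$ is $G$-irreducible. As $Q$ is complete, the two quotients
coincide, and therefore $X(\mu)=X(D,G)$.
\end{proof}

\begin{thebibliography}{HHL94}

\bibitem[BM23]{BM} D.~Barlet and J.~Magn\'usson, \emph{Cycles of finite type},
arXiv:2305.13005.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
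alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fuj78]{Fujiki} A.~Fujiki, \emph{On automorphism groups of compact
K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem[Gre10a]{GrebProj} D.~Greb, \emph{Projectivity of analytic Hilbert and
K\"ahler quotients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3243--3271;
theorem numbers as in arXiv:0805.3973.

\bibitem[Gre10b]{Greb} D.~Greb, \emph{Compact K\"ahler quotients of algebraic
varieties and Geometric Invariant Theory}, Adv. Math. \textbf{224} (2010),
401--431; arXiv:0812.2643.

\bibitem[Gre15]{GrebAnalytic} D.~Greb, \emph{Complex-analytic quotients of
algebraic $G$-varieties}, Math. Ann. \textbf{363} (2015), 77--100;
arXiv:1403.2097.

\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry},
Springer, 1977.

\bibitem[Hau04]{Hausen} J.~Hausen, \emph{Geometric invariant theory based on
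Weil divisors}, Compos. Math. \textbf{140} (2004), 1518--1536.

\bibitem[HH99]{HH} J.~Hausen and P.~Heinzner, \emph{Actions of compact groups
on coherent sheaves}, Transform. Groups \textbf{4} (1999), 25--34.

\bibitem[Hei91]{Heinzner} P.~Heinzner, \emph{Geometric invariant theory on
Stein spaces}, Math. Ann. \textbf{289} (1991), 631--662.

\bibitem[HHL94]{HHL} P.~Heinzner, A.~Huckleberry and F.~Loose,
\emph{K\"ahlerian extensions of the symplectic reduction}, J. Reine Angew.
Math. \textbf{455} (1994), 123--140.

\bibitem[HL94]{HL} P.~Heinzner and F.~Loose, \emph{Reduction of complex
Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994), 288--297.

\bibitem[HM01]{HM} P.~Heinzner and L.~Migliorini, \emph{Projectivity of moment
map quotients}, Osaka J. Math. \textbf{38} (2001), 167--184.

\bibitem[Kuh64]{Kuhlmann} N.~Kuhlmann, \emph{\"Uber holomorphe Abbildungen
komplexer R\"aume}, Arch. Math. \textbf{15} (1964), 81--90.

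\bibitem[Lie78]{Lieberman} D.~Lieberman, \emph{Compactness of the Chow scheme:
applications to automorphisms and deformations of K\"ahler manifolds}, in:
Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric
invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Nag62]{Nagata} M.~Nagata, \emph{Imbedding of an abstract variety in a
complete variety}, J. Math. Kyoto Univ. \textbf{2} (1962), 1--10.

\bibitem[Rob86]{Roberts} M.~Roberts, \emph{A note on coherent $G$-sheaves},
Math. Ann. \textbf{275} (1986), 573--582.

\bibitem[Ser56]{GAGA} J.-P.~Serre, \emph{G\'eom\'etrie alg\'ebrique et
g\'eom\'etrie analytique}, Ann. Inst. Fourier \textbf{6} (1956), 1--42.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sno82]{Snow} D.~Snow, \emph{Reductive group actions on Stein spaces},
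Math. Ann. \textbf{259} (1982), 79--97.

\bibitem[Whi72]{Whitney} H.~Whitney, \emph{Complex analytic varieties},
Addison-Wesley, 1972.

\end{thebibliography}
\end{document}
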